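\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Bd}{\mathfrak{B}}
\newcommand{\Tile}{\mathcal{T}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
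\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Tilings of Horn cones]{Tilings of Horn cones \& \\ subtraction-free counts of semistable points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We tile the Horn cone of an arbitrary semisimple group by polyhedral cones defined in terms of the Weyl group alone, in analogy with Waldspurger's tiling of the positive root cone. The tiling comes from a decomposition of the semistable locus into bundles over varieties of closed galleries. The decomposition exists for quiver representations as well. It yields subtraction-free formulas for the Poincar\'e polynomials and Euler characteristics of polygon spaces of all Lie types and of quiver moduli spaces with generic stability.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a complex semisimple group of rank $n$ with Weyl group $W$, dominant chamber $C$ and $N$ positive roots, and let $K\subset G$ be a maximal compact subgroup. For $\lambda\in C^m$, $m\ge3$, the \emph{polygon space} $M_\lambda$ consists of the tuples with sum zero in the adjoint $K$-orbits of $\lambda_1,\dots,\lambda_m$, taken up to conjugation. The \emph{Horn cone} is
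$$\Gamma_m=\{\lambda\in C^m\mid M_\lambda\neq\emptyset\}.$$

The cone and the spaces are usually described by exclusion. The cone is cut out by Schubert inequalities \cite{Kly,BS,BK}. The Betti numbers of $M_\lambda$, and those of the closely related moduli spaces of quiver representations, are found by removing unstable strata \cite{Kir,Rei03}. The result is an alternating sum of rational functions with poles at $q=1$, from which not even the Euler characteristic can be read off term by term. Finding a positive formula is a standing problem for quiver moduli; see the discussions in \cite{Rei08,Wei}.

We replace both descriptions by positive ones. For $\yy,\ww\in W^m$ put
$$\Tile(\yy,\ww)=\{\lambda\in C^m\mid \exists\,p\in C^m\ \ \forall r\in\Z/m:\ y_r\lambda_r=w_rp_{r+1}-p_r\}.$$
Let $\ell(\ww)=\sum_r\ell(w_r)$ and let $\tau(\ww)\in\Z[q]$ be the coefficient of $T_1$ in the product $T_{w_1}\cdots T_{w_m}$ in the Hecke algebra of $W$. We call $(\yy,\ww)$ \emph{maximal} if $\Tile(\yy,\ww)$ has non-empty interior, $\tau(\ww)\ne0$ and
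$$\deg\tau(\ww)+\ell(\yy)-\ell(\ww)=(m-1)N.$$

\begin{mainthm}\label{thmA}
The cones $\Tile(\yy,\ww)$ of the maximal pairs have pairwise disjoint interiors, and their union is $\Gamma_m$.
\end{mainthm}

Each tile is the intersection of $C^m$ with a simplicial cone. The model for Theorem \ref{thmA} is the theorem of Waldspurger \cite{Wal} that the cones $(1-w)C^\circ$, $w\in W$, partition the positive root cone. His cones of full dimension reappear in Example \ref{exWald}.

The pairs that are not maximal carry information too. Let $X$ be either a product of flag varieties, or the representation space of a quiver without loops times one flag variety. A Borel subgroup has finitely many orbits on each factor of $X$. They are indexed by Weyl group elements or by partial permutation matrices. To a tuple $\yy$ of such indices we attach a piecewise-linear fixed point equation in $C$. Its solution determines a tuple $\ww(\yy)$ of Weyl group elements and decides whether $\yy$ is \emph{balanced}.

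A \emph{diagram} $\delta$ is a balanced $\yy$ together with a closed distinguished subexpression of $\ww(\yy)$. It has two explicit statistics $a(\delta),b(\delta)\ge0$ (Definition \ref{diagram}). We write $P(M)=\sum_k\dim H^{2k}(M,\mathbb{Q})\,q^k$.

\begin{mainthm}[Corollary \ref{corflag}, Corollary \ref{corquiver}]\label{thmB}\
\begin{enumerate}
\item For generic $\lambda\in C^m$ we have
$$P(M_\lambda)=\sum_\delta q^{a(\delta)-N}(q-1)^{b(\delta)-n},\qquad
\chi(M_\lambda)=\#\{\delta\mid b(\delta)=n\}.$$
\item Let $d$ be a dimension vector of a quiver without loops, $|d|=\sum_id_i$, and let $\theta$ be a generic stability. The moduli space $M_\theta(d)$ satisfies
$$\chi(M_\theta(d))=\frac{\#\{\delta\mid b(\delta)=|d|-1\}}{\prod_id_i!}.$$
\end{enumerate}
\end{mainthm}

Both theorems follow from a decomposition of the semistable locus of $X$ which holds for all weights, generic or not (Theorem \ref{main}).

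The closest earlier work is that of Kapovich-Leeb-Millson \cite{KLM1,KLM2}. They identify $\Gamma_m$ with the set of side lengths of polygons in a Euclidean building, and they obtain a polygon from a semistable tuple of flags as a fixed point of a composition of shifts. We use their maps, deformed to strict contractions. A deformation of this kind appears in work on Waldspurger's theorem \cite{Mei,BiZ}, and cyclic compositions of shifts and projections are familiar from convex optimization in Hadamard spaces \cite{Bac}. The new point is that after the deformation the polygon is unique and has all its vertices in open chambers. Its combinatorial type then decomposes $X$ into pieces that can be counted by Deodhar's method \cite{Deo}.

Other positive descriptions of $\Gamma_m$ exhibit it as a projection of a cone of larger dimension \cite{KT,BZ} or construct its extremal rays inductively \cite{BKi}. Positive formulas for Euler characteristics are known for special quivers, among them Kronecker quivers, by torus localization \cite{Wei} and by tight gradings \cite{BLM}. The general reduction to thin dimension vectors in \cite{RSW} involves signs. We do not know of an earlier subtraction-free formula in the generality of Theorem \ref{thmB}.

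Our formulas are positive as polynomials in $q-1$. They solve the problem for the Euler characteristic, but they give neither a positive formula for a single Betti number nor an affine paving.

\section{Background and Notations}

\subsection{Weyl groups and flags}
Until Section \ref{sec:count} the group $G$ may be any connected reductive group over $\C$. We fix a maximal torus and a Borel subgroup $T\subset B$, and a $W$-invariant inner product on $E=X_*(T)\otimes\R$. We denote the closed dominant chamber by $C\subset E$ and its interior by $C^\circ$, and we fix $\rho\in C^\circ$. A vector is \emph{regular} if no root vanishes on it. The map sending $v\in E$ to its dominant conjugate $v^+$ is $1$-Lipschitz.

We write $\Fl=G/B$, and $\pos(D,D')\in W$ for the relative position of two flags.

\subsection{Hodge-Deligne polynomials}
For a complex variety $Y$ let $[Y]\in\Z[u,v]$ be its compactly supported Hodge-Deligne polynomial, and put $q=uv$. This polynomial is additive in decompositions, multiplicative in Zariski locally trivial fibrations and invariant under bijective morphisms. Its value at $u=v=1$ is $\chi(Y)$. If $Y\neq\emptyset$ and $[Y]\in\Z[q]$, then the degree of $[Y]$ in $q$ is $\dim Y$. If $Y$ is projective with finite quotient singularities and $[Y]\in\Z[q]$, then $[Y]=P(Y)$ by purity. We have
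\begin{equation}\label{classG}
[\Fl]=\sum_{w\in W}q^{\ell(w)},\qquad [G]=q^N(q-1)^{\dim T}[\Fl].
\end{equation}

\subsection{Closed galleries}
For $\ww\in W^m$ we put
$$Z_\ww=\{(D_r)_{r\in\Z/m}\in\Fl^m\mid\pos(D_r,D_{r+1})=w_r\text{ for all }r\}.$$
We fix a reduced word for each element of $W$. Let $(s_1,\dots,s_L)$, $L=\ell(\ww)$, be the concatenation of the words of $w_1,\dots,w_m$.

\begin{defi}
A \emph{closed distinguished subexpression} of $\ww$ is a sequence $\mathbf u=(u_0,\dots,u_L)$ in $W$ with $u_0=u_L=1$ such that for every $j$ either $u_j=u_{j-1}s_j$, or $u_j=u_{j-1}$ and $u_{j-1}s_j<u_{j-1}$. Steps of the second kind are called \emph{folds}, and $f(\mathbf u)$ is their number.
\end{defi}

The following is a form of Deodhar's decomposition \cite{Deo}.

\begin{lem}\label{deodhar}
We have $[Z_\ww]=[\Fl]\,\tau(\ww)$ and
$$\tau(\ww)=\sum_{\mathbf u}q^{(\ell(\ww)-f(\mathbf u))/2}(q-1)^{f(\mathbf u)},$$
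where $\mathbf u$ runs over the closed distinguished subexpressions of $\ww$.
\end{lem}
\begin{proof}
A point of $Z_\ww$ is the same as a closed gallery of type $(s_1,\dots,s_L)$. Sort these galleries by the positions $u_j$ of their chambers relative to $D_1$. Given the earlier chambers, the $j$-th chamber varies in $\mathbb A^1$ if $u_j>u_{j-1}$, is unique if $u_j<u_{j-1}$, and varies in $\mathbb G_m$ at a fold. There are equally many steps up and down. Hence $[Z_\ww]$ is $[\Fl]$ times the displayed sum. Expanding $T_{s_1}\cdots T_{s_L}$ by $T_uT_s=T_{us}$ for $us>u$ and $T_uT_s=qT_{us}+(q-1)T_u$ for $us<u$ gives the same sum for $\tau(\ww)$.
\end{proof}

\subsection{The vectorial building}
Let $\Bd$ be the vectorial Tits building of $G$; see \cite[Chapter 4]{Cor} and \cite[II.3, II.10]{BH}. Its points are pairs $[D,p]$ with $D\in\Fl$ and $p\in C$, where $[D,p]=[D',p]$ if $\pos(D,D')$ fixes $p$. We call $p$ the \emph{type} of the point, and we identify $D$ with the chamber $\{[D,p]\mid p\in C\}$. A point of regular type lies in exactly one chamber.

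Any two chambers lie in an apartment. An apartment containing $D$ is identified with $E$ in such a way that $[D',p]$ corresponds to $\pos(D,D')p$. We speak of \emph{coordinates based at $D$}. The Euclidean structures of the apartments define multiples $tP$ for $t\ge0$, sums $P+Q$, a pairing $\langle P,Q\rangle$, a norm $|P|$ and a metric $\dist$. With this metric $\Bd$ is a complete CAT(0) space on which $G$ acts by isometries. For $G=\GL(V)$ the points are the decreasing $\R$-filtrations $(V^{\ge t})$ of $V$.

Since $\dist(P,tQ)^2=|P|^2-2t\langle P,Q\rangle+t^2|Q|^2$, we have
\begin{equation}\label{busemann}
\langle P,Q\rangle=\lim_{t\to\infty}|Q|\bigl(t|Q|-\dist(P,tQ)\bigr).
\end{equation}
Thus $\langle\,\cdot\,,Q\rangle$ is concave. The point $P+P'$ is twice the midpoint of $P$ and $P'$. By convexity of the metric $P\mapsto P+P'$ is $1$-Lipschitz, and by concavity
\begin{equation}\label{superadd}
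\langle P+P',Q\rangle\ge\langle P,Q\rangle+\langle P',Q\rangle.
\end{equation}

\section{Moves on the building}

A move consists of a $G$-variety $X$ with finitely many $B$-orbits and maps $R_x:\Bd\to\Bd$, $x\in X$, depending on a parameter $\eps\in(0,1]$. We use two kinds. We write $O_y$ for the $B$-orbit with index $y$, and say that $(gB,x)\in\Fl\times X$ \emph{has position $y$} if $g^{-1}x\in O_y$.

\subsection{Flag moves}
\begin{defi}
The \emph{flag move of weight $\lambda\in C$} has $X=\Fl$ and
$$R_F(P)=(1-\eps)P+[F,\lambda+\eps\rho].$$
The orbits are the Schubert cells $O_y$, $y\in W$. We put $\rk y=0$ and define $\phi_y:E\to E$ by
$$\phi_y(p)=(1-\eps)p+y(\lambda+\eps\rho).$$
\end{defi}

\subsection{Arrow moves}
Let $G=\prod_h\GL(V_h)$ with $V_h=\C^{d_h}$, let $B$ be upper triangular, and give $E=\bigoplus_h\R^{d_h}$ the standard inner product and coordinates $p_{h,k}$. Fix $i\neq j$. For $x\in\Hom(V_i,V_j)$ put
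$$K_x=\{P\in\Bd\mid x(V_i^{\ge t})\subset V_j^{\ge t}\text{ for all }t\in\R\}.$$
For $x\ne0$ this is the set where the degree of $x$ in the filtration induced by $P$ is non-negative. In the apartment of a choice of bases, that degree is the minimum of $p_{j,l}-p_{i,k}$ over the non-zero entries $x_{lk}$. It is therefore a concave Lipschitz function on $\Bd$, and $K_x$ is a closed convex cone. Let $\pi_x$ be the nearest point projection onto $K_x$. It is $1$-Lipschitz \cite[II.2.4]{BH}.

\begin{defi}
The \emph{arrow move from $i$ to $j$} has $X=\Hom(V_i,V_j)$, and $R_x(P)$ is the point at fraction $\eps$ of the geodesic from $\pi_x(P)$ to $P$. The orbits $O_y$ are indexed by the partial permutation matrices $y$ of size $d_j\times d_i$. We define $\phi_y:E\to E$ as follows. For every entry $y_{lk}=1$ with $p_{i,k}>p_{j,l}$, subtract
\begin{equation}\label{transfer}
\tfrac{1-\eps}{2}\,(p_{i,k}-p_{j,l})
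\end{equation}
from $p_{i,k}$ and add it to $p_{j,l}$.
\end{defi}

For both kinds of moves we have
\begin{equation}\label{orbit}
[O_y]=q^{\dim O_y-\rk y}(q-1)^{\rk y};
\end{equation}
see \cite{Sol} for the orbits of matrices.

\begin{lem}\label{moves}\
\begin{enumerate}
\item We have $R_{gx}(gP)=gR_x(P)$. The map $R_x$ is $(1-\eps)$-Lipschitz for a flag move and $1$-Lipschitz for an arrow move.
\item If $(D,x)$ has position $y$, there is an apartment $A\supset D$, independent of $\eps$, such that $R_x(A)\subset A$ and $R_x|_A=\phi_y$ in coordinates based at $D$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) follows from the convexity of the metric. For a flag move, (2) holds for every apartment containing $D$ and $x$.

For an arrow move we may assume $D=B$ and $x=y$. Let $A$ be the apartment of $T$ and $S\subset T$ the stabilizer of $y$. As $i\ne j$ and $y$ is a partial permutation matrix, $S$ projects onto the diagonal torus of every factor $\GL(V_h)$. So $A$ is the fixed point set of $S$ in $\Bd$. Since $\pi_y$ commutes with $S$, it preserves $A$. It thus restricts to the Euclidean projection of $A$ onto $K_y\cap A$. This cone is given by the inequalities $p_{j,l}\ge p_{i,k}$ for $y_{lk}=1$, which involve disjoint pairs of coordinates. The projection replaces both members of each violating pair by their mean, and \eqref{transfer} follows.
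\end{proof}

\section{Closed polygons}

We fix a sequence of moves with varieties $X_1,\dots,X_m$, \emph{the first of which is a flag move}, and put $X=\prod_rX_r$. Indices are read modulo $m$. Let $I$ be the set of indices of the flag moves, and let $\lambda_r$, $r\in I$, be their weights. The letter $\yy=(y_1,\dots,y_m)$ denotes a tuple of orbit indices.

\subsection{Polygons in the dominant chamber}
For every $\yy$ and $\eps\in(0,1]$ the system
\begin{equation}\label{chamber}
p_{r+1}=\phi_{y_r}(p_r)^+,\qquad r\in\Z/m,
\end{equation}
has a unique solution $p(\eps)\in C^m$, because the composition of the $m$ maps is a strict contraction of $C$.

\begin{lem}\label{regular}
There is $\eps_0>0$ such that the following holds for all $\yy$ and $0<\eps<\eps_0$.
\begin{enumerate}
\item The vector $p(\eps)$ is given by a rational function of $\eps$ with at most a simple pole at $0$.
\item All $p_r(\eps)$ are regular.
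\item The element $w_r\in W$ with $w_rp_{r+1}=\phi_{y_r}(p_r)$ does not depend on $\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a \emph{branch} a choice of $\ww\in W^m$ and, for each arrow move, of a set of non-zero entries of $y_r$. Performing \eqref{transfer} at exactly these entries replaces $\phi_{y_r}$ by an affine map $\psi_r$ whose coefficients are polynomials in $\eps$. For $r\in I$ put $\psi_r=\phi_{y_r}$. For $\eps\in(0,1]$ the linear parts have norm at most $1$, and the first has norm $1-\eps$. Hence the system $w_rp_{r+1}=\psi_r(p_r)$ has a unique solution in $E^m$. It is rational in $\eps$ and has no pole in $(0,1]$.

At $\eps=1$ the map $\psi_r$ is the identity for an arrow move, and it is constant with regular value $y_r(\lambda_r+\rho)$ for a flag move. So at $\eps=1$ all components of the solution are regular. It follows that for every root $\alpha$ the rational function $\alpha(p_r)$ is non-zero.

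The solution of a branch solves \eqref{chamber} if its components are dominant and the chosen entries are those with $p_{i,k}>p_{j,l}$ in the vector $p_r$. For each $\eps$ some branch satisfies these conditions. They are sign conditions on finitely many rational functions, so one branch satisfies them for all small $\eps$. This gives rationality, (2) and (3).

Finally, $|\phi_{y_r}(p)|\le|p|+c$ for all $r$ and $|\phi_{y_1}(p)|\le(1-\eps)|p|+c$, with $c$ independent of $\eps$. Going once around the cycle yields $|p_r(\eps)|=O(1/\eps)$.
\end{proof}

\begin{defi}\label{diagram}
We write $\ww(\yy)$ for the tuple in Lemma \ref{regular}(3). We call $\yy$ \emph{balanced} if $p(\eps)$ has no pole at $\eps=0$. A \emph{diagram} is a pair $\delta=(\yy,\mathbf u)$, where $\yy$ is balanced and $\mathbf u$ is a closed distinguished subexpression of $\ww=\ww(\yy)$. We put
\begin{align*}
a(\delta)&=\sum_r(\dim O_{y_r}-\rk y_r)-\frac{\ell(\ww)+f(\mathbf u)}2,\\
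b(\delta)&=f(\mathbf u)+\sum_r\rk y_r .
\end{align*}
\end{defi}

\begin{rem}
By the proof of Lemma \ref{regular}, the diagrams are found by solving finitely many linear systems over $\R(\eps)$. Their definition involves no flags, no representations and no induction over Levi subgroups.
\end{rem}

\subsection{Polygons in the building}
Fix $\yy$ and put $\ww=\ww(\yy)$. Let $\mathcal O_{y_r}\subset\Fl\times X_r$ be the $G$-orbit of pairs of position $y_r$, and let $\mathcal O'_{w_r}\subset\Fl\times\Fl$ be the orbit of pairs of relative position $w_r$. For $(D,x)\in\mathcal O_{y_r}$ and $\eps<\eps_0$, Lemma \ref{moves}(2) gives
$$R_x[D,p_r(\eps)]=[D',p_{r+1}(\eps)],$$
where $D'$ is the chamber of $A$ with $\pos(D,D')=w_r$. In particular $D'$ does not depend on $\eps$. It does not depend on $A$ either, since $p_{r+1}$ is regular. We obtain a $G$-equivariant map
$$\sigma_r:\mathcal O_{y_r}\to\mathcal O'_{w_r},\qquad(D,x)\mapsto(D,D').$$
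Being an equivariant map of homogeneous spaces, $\sigma_r$ is a morphism.

\begin{defi}
Let $Y_\yy$ be the variety of all $(D_r,x_r)_r\in\prod_r\mathcal O_{y_r}$ with $\sigma_r(D_r,x_r)=(D_r,D_{r+1})$ for every $r\in\Z/m$.
\end{defi}

\begin{prop}\label{decomp}
The projection $\bigsqcup_\yy Y_\yy\to X$ is bijective, and
\begin{equation}\label{classY}
[Y_\yy]=[\Fl]\;\tau(\ww(\yy))\prod_rq^{-\ell(w_r)}[O_{y_r}].
\end{equation}
\end{prop}
\begin{proof}
Fix $\eps<\eps_0$ and $x\in X$. By Lemma \ref{moves}(1) the map $R_{x_m}\circ\dots\circ R_{x_1}$ is a strict contraction of the complete space $\Bd$. So there is exactly one tuple $(P_r)\in\Bd^m$ with
\begin{equation}\label{polygon}
P_{r+1}=R_{x_r}(P_r),\qquad r\in\Z/m.
\end{equation}
Choose chambers $D_r\ni P_r$ and let $y_r$ be the position of $(D_r,x_r)$. By Lemma \ref{moves}(2) the types of the $P_r$ solve \eqref{chamber}. They are therefore the regular vectors $p_r(\eps)$ attached to $\yy$, and $(D_r,x_r)_r\in Y_\yy$. Conversely, a point of any $Y_\yy$ over $x$ yields the solution $P_r=[D_r,p_r(\eps)]$ of \eqref{polygon}. This solution determines the $D_r$, as its types are regular, and hence it determines $\yy$. This proves bijectivity.

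The stabilizer $B\cap w_rBw_r^{-1}$ of a point of $\mathcal O'_{w_r}$ is connected and solvable, so $\sigma_r$ is Zariski locally trivial. We have $[\mathcal O_{y_r}]=[\Fl][O_{y_r}]$ and $[\mathcal O'_{w_r}]=[\Fl]q^{\ell(w_r)}$. Thus the fibre of $\sigma_r$ has class $q^{-\ell(w_r)}[O_{y_r}]$. The map $Y_\yy\to Z_\ww$ is the pull-back of $\prod_r\sigma_r$ along $Z_\ww\to\prod_r\mathcal O'_{w_r}$. Now \eqref{classY} follows from Lemma \ref{deodhar}.
\end{proof}

\section{Semistability via polygons}

For $x\in X$ put $\xi_r=[x_r,\lambda_r]$ for $r\in I$, and $K(x)=\bigcap_{r\notin I}K_{x_r}$. If there is no arrow move, then $K(x)=\Bd$.

\begin{defi}\label{defss}
The point $x$ is \emph{semistable} if $\sum_{r\in I}\langle\xi_r,Q\rangle\le0$ for all $Q\in K(x)$. We write $X^\sst$ for the set of semistable points.
\end{defi}

In Section \ref{sec:count} we recall that this is the usual notion for flags and for quivers.

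\begin{prop}\label{balanced}
Let $x$ lie in the image of $Y_\yy$. Then $x$ is semistable if and only if $\yy$ is balanced.
\end{prop}
\begin{proof}
The solution of \eqref{polygon} is $P_r=[D_r,p_r(\eps)]$, with $D_r$ independent of $\eps<\eps_0$. By Lemma \ref{regular}(1) the limits $H_r=\lim_{\eps\to0}\eps P_r$ exist, and $\yy$ is balanced exactly when all of them vanish. Put $\xi_r^\eps=[x_r,\lambda_r+\eps\rho]$ for $r\in I$ and $e_r=\dist(P_r,K_{x_r})$ for $r\notin I$. Computing in the apartments of Lemma \ref{moves}(2) gives
\begin{align*}
|P_{r+1}|^2&=(1-\eps)^2|P_r|^2+2(1-\eps)\langle P_r,\xi_r^\eps\rangle+|\xi_r^\eps|^2&&(r\in I),\\
|P_{r+1}|^2&=|P_r|^2-(1-\eps^2)e_r^2&&(r\notin I).
\end{align*}
For the second line we used that the projection $\pi(v)$ of a vector $v$ onto a convex cone is orthogonal to $v-\pi(v)$. Summing over $r$ we obtain
\begin{multline}\label{energy}
(1-\eps^2)\sum_{r\notin I}e_r^2+(2\eps-\eps^2)\sum_{r\in I}|P_r|^2\\
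=\sum_{r\in I}\bigl(2(1-\eps)\langle P_r,\xi^\eps_r\rangle+|\xi^\eps_r|^2\bigr).
\end{multline}
The right hand side is $O(1/\eps)$, so $\eps e_r\to0$. The distance from $P_r$ to $P_{r+1}$ is at most $e_r$ for $r\notin I$ and is bounded for $r\in I$. Hence all $H_r$ are equal to one point $H$, and $H\in K(x)$. Multiplying \eqref{energy} by $\eps/2$ and letting $\eps\to0$ gives
$$\#I\cdot|H|^2\le\sum_{r\in I}\langle\xi_r,H\rangle .$$
So $x$ is not semistable if $H\neq0$.

Now let $Q\in K(x)$. For $r\notin I$ the map $R_{x_r}$ is $1$-Lipschitz and fixes all $tQ$, $t\ge0$. By \eqref{busemann} this implies $\langle P_{r+1},Q\rangle\ge\langle P_r,Q\rangle$. For $r\in I$, inequality \eqref{superadd} gives
$$\langle P_{r+1},Q\rangle\ge(1-\eps)\langle P_r,Q\rangle+\langle\xi_r^\eps,Q\rangle .$$
Summing over $r$ and letting $\eps\to0$ we get
$$\sum_{r\in I}\langle\xi_r,Q\rangle\le\#I\cdot\langle H,Q\rangle .$$
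So $x$ is semistable if $H=0$.
\end{proof}

\begin{thm}\label{main}
The set $X^\sst$ is the bijective image of the disjoint union of the $Y_\yy$ with $\yy$ balanced. We have
$$[X^\sst]=[\Fl]\sum_\delta q^{a(\delta)}(q-1)^{b(\delta)},$$
where $\delta$ runs over the diagrams, and $a(\delta)\ge0$ for every $\delta$.
\end{thm}
\begin{proof}
Combine Propositions \ref{decomp} and \ref{balanced} with Lemma \ref{deodhar} and \eqref{orbit}. Each factor $q^{-\ell(w_r)}[O_{y_r}]$ is the class of a variety, hence a polynomial. This gives $\dim O_{y_r}-\rk y_r\ge\ell(w_r)$, and so $a(\delta)\ge0$.
\end{proof}

\section{Polygon spaces and quiver moduli}\label{sec:count}

\subsection{Polygon spaces}\label{sec:flags}
Let $G$ be semisimple of rank $n$, and take flag moves of weights $\lambda_1,\dots,\lambda_m$, so that $X=\Fl^m$. Definition \ref{defss} is then the Hilbert-Mumford criterion. We use the following standard facts; see \cite{Kir,BS,KLM1}.
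\begin{enumerate}
\item[(S1)] The set $X^\sst$ is Zariski open. It is non-empty if and only if $\lambda\in\Gamma_m$.
\item[(S2)] For $m\ge3$ the set $\Gamma_m$ is a closed convex cone with non-empty interior in $E^m$.
\item[(S3)] Call $\lambda$ \emph{generic} if all $\lambda_r$ are regular and $\sum_r\langle u_r\lambda_r,\omega\rangle\ne0$ for all $u_r\in W$ and all fundamental coweights $\omega$. Then $G$ acts on $X^\sst$ with finite stabilizers, and $M_\lambda$ is homeomorphic to the geometric quotient $X^\sst/G$. This is a projective variety with finite quotient singularities.
\end{enumerate}

\begin{cor}\label{corflag}
Let $\lambda$ be generic. Then $b(\delta)\ge n$ for every diagram, and
$$P(M_\lambda)=\sum_\delta q^{a(\delta)-N}(q-1)^{b(\delta)-n},\qquad\chi(M_\lambda)=\#\{\delta\mid b(\delta)=n\}.$$
\end{cor}
\begin{proof}
Since $G$ is connected and the stabilizers are finite, the higher direct images of $\mathbb Q$ with compact support under $X^\sst\to X^\sst/G$ are constant with stalk $H_c^*(G,\mathbb Q)$. Hence $[X^\sst]=[G]\,[X^\sst/G]$. Theorem \ref{main} and \eqref{classG} give the formula for $P(M_\lambda)$. All its terms are positive for $q>1$, and their sum stays bounded as $q\to1$. So no exponent $b(\delta)-n$ is negative, and we may put $q=1$.
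\end{proof}

\begin{ex}
Let $G=\mathrm{SL}_2$, $W=\{1,s\}$, $E=\R$, $m=5$ and $\lambda_r=1$. At $\eps=0$ a step of \eqref{chamber} is $p\mapsto|p-1|$ for $y_r=s$ and $p\mapsto p+1$ for $y_r=1$.

For $\yy=(s,s,s,s,s)$ all $p_r$ equal $\frac12$, $\ww=\yy$ and $\tau(\ww)=q(q-1)(q^2+1)$. If exactly one $y_r$ is $1$, then three of the $w_r$ equal $s$, $\tau(\ww)=q(q-1)$ and $\ell(\yy)-\ell(\ww)=1$. If two of the $y_r$ are $1$, then one $w_r$ equals $s$ and $\tau(\ww)=0$. The remaining tuples are not balanced. We find $P(M_\lambda)=1+5q+q^2$, the Poincar\'e polynomial of the quintic del Pezzo surface.
\end{ex}

\subsection{Quiver moduli}
Consider a quiver without loops, a dimension vector $d\ne0$ and an integral weight $\theta$ with $\theta\cdot d=0$. Let $G=\prod_i\GL(V_i)$ and let $\Rep(d)$ be the representation space. A representation is $\theta$-semistable if $\theta\cdot\dim U\le0$ for all its subrepresentations $U$ \cite{King}.

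We regard $\theta$ as the central element of $C$ with coordinates $\theta_{i,k}=\theta_i$. We take the flag move of weight $\theta$, followed by one arrow move for each arrow, in any order. Then $X=\Fl\times\Rep(d)$. The points $Q\in K(x)$ are the $\R$-filtrations by subrepresentations, and
$$\langle\xi_1,Q\rangle=\int_\R\theta\cdot\dim V^{\ge t}\,dt .$$
Hence $X^\sst=\Fl\times\Rep(d)^\sst$.

We call $\theta$ \emph{generic} if $\theta\cdot e\ne0$ for all dimension vectors $e\le d$ other than $0$ and $d$. In this case $\Rep(d)^\sst\to M_\theta(d)$ is a principal bundle for $G/\mathbb G_m$ over a smooth variety. The base is projective if the quiver has no oriented cycles \cite{King,Rei08}.

\begin{cor}\label{corquiver}
For every $\theta$ with $\theta\cdot d=0$ we have
$$[\Rep(d)^\sst]=\sum_\delta q^{a(\delta)}(q-1)^{b(\delta)}.$$
If $\theta$ is generic, then $b(\delta)\ge|d|-1$ for every diagram, and
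\begin{align*}
[M_\theta(d)]&=\frac1{[\Fl]}\sum_\delta q^{a(\delta)-N}(q-1)^{b(\delta)-|d|+1},\\
\chi(M_\theta(d))&=\frac{\#\{\delta\mid b(\delta)=|d|-1\}}{\prod_id_i!}.
\end{align*}
\end{cor}
\begin{proof}
The first formula is Theorem \ref{main} divided by $[\Fl]$. For generic $\theta$ we divide it by $[G/\mathbb G_m]=q^N(q-1)^{|d|-1}[\Fl]$. We then let $q\to1$ as in the proof of Corollary \ref{corflag}, using $\chi(\Fl)=\prod_id_i!$.
\end{proof}

\begin{ex}
Take two arrows from $V_1=\C$ to $V_2=\C^2$ and $\theta=(2,-1)$. Let $y_2=(1,0)^t$ and $y_3=(0,1)^t$. At $\eps=0$, and up to adding a constant to all coordinates, the solution of \eqref{chamber} is
$$(1;2,1)\mapsto(3;1,0)\mapsto(2;2,0)\mapsto(1;2,1).$$
So $\ww=(1,1,1)$ for both values of $y_1\in W$. The two resulting diagrams contribute $(1+q)q(q-1)^2$. This is already $[\GL_2]=[\Rep(d)^\sst]$, so there are no other diagrams. Both have $b=2$, and $\chi(M_\theta(d))=2/2!=1$.
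\end{ex}

\section{Proof of Theorem \ref{thmA}}

We return to the setting of Section \ref{sec:flags} and let $\lambda$ vary.

\begin{proof}[Proof of Theorem \ref{thmA}]
For $\yy,\ww\in W^m$ consider the linear map
$$L_{\yy,\ww}:E^m\to E^m,\qquad p\mapsto\bigl(y_r^{-1}(w_rp_{r+1}-p_r)\bigr)_r ,$$
so that $\Tile(\yy,\ww)=C^m\cap L_{\yy,\ww}(C^m)$. Remove from $C^m$ the images of all non-invertible $L_{\yy,\ww}$. Remove also the images of all hyperplanes $\{\alpha(p_r)=0\}$, $\alpha$ a root, under the invertible ones. What remains is the complement $\Omega\subset C^m$ of finitely many proper subspaces.

We claim that for $\lambda\in\Omega$
\begin{equation}\label{claim}
\lambda\in\Tile(\yy,\ww)\iff\yy\text{ is balanced and }\ww(\yy)=\ww .
\end{equation}
Both sides are related to the linear system
\begin{equation}\label{linear}
w_rp_{r+1}-(1-\eps)p_r=y_r(\lambda_r+\eps\rho),\qquad r\in\Z/m.
\end{equation}
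If $\yy$ is balanced and $\ww(\yy)=\ww$, then $p(\eps)$ solves \eqref{linear} and has a limit $p\in C^m$. This limit satisfies $L_{\yy,\ww}(p)=\lambda$. Conversely, let $\lambda=L_{\yy,\ww}(p)$ with $p\in C^m$. As $\lambda\in\Omega$, the map $L_{\yy,\ww}$ is invertible and $p\in(C^\circ)^m$. The solution of \eqref{linear} therefore tends to $p$ as $\eps\to0$, and it is dominant for small $\eps$. So it is the solution of \eqref{chamber}, which proves \eqref{claim}.

By \eqref{classY} the variety $Y_\yy$ is non-empty exactly when $\tau(\ww)\ne0$ for $\ww=\ww(\yy)$. In that case
$$\dim Y_\yy=N+\deg\tau(\ww)+\ell(\yy)-\ell(\ww).$$
Let $\Omega^\circ=\Omega\cap(C^\circ)^m$. A cone $\Tile(\yy,\ww)$ that meets $\Omega^\circ$ has non-empty interior. By \eqref{claim}, the maximal pairs whose cone contains a given $\lambda\in\Omega^\circ$ thus correspond to the balanced $\yy$ with $\dim Y_\yy=mN=\dim X$.

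If $\lambda\notin\Gamma_m$, then $X^\sst$ is empty by (S1), and Theorem \ref{main} shows that there is no such $\yy$. If $\lambda\in\Gamma_m$, then $X^\sst$ is irreducible of dimension $mN$. By Theorem \ref{main} it is partitioned into the constructible images of the balanced $Y_\yy$, each of the same dimension as $Y_\yy$. Exactly one of them has dimension $mN$.

Hence every point of $\Omega^\circ\cap\Gamma_m$ lies in the cone of exactly one maximal pair, and no point of $\Omega^\circ\setminus\Gamma_m$ lies in any. Since $\Omega^\circ$ is dense in $C^m$, the interiors of these cones are disjoint. Each of them, and by (S2) also $\Gamma_m$, is a closed convex set with non-empty interior. It is therefore the closure of its intersection with $\Omega^\circ$, and the theorem follows.
\end{proof}

\begin{ex}\label{exWald}
Let $m=3$, let $w_0$ be the longest element and put $v^*=-w_0v$. Take $\yy=(w_0,w_0,w_0)$ and $\ww=(w,w_0,w_0)$ with $1-w$ invertible. Then $\tau(\ww)=q^NR_{1,w}(q)$, where the Kazhdan-Lusztig $R$-polynomial has degree $\ell(w)$. The cone $\Tile(\yy,\ww)$ consists of the dominant triples with
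$$\lambda_1^*=p_1-wp_2,\qquad\lambda_2^*=p_2+p_3^*,\qquad\lambda_3=p_1+p_3^*$$
for some $p\in C^3$. Taking $p_1$ deep in the chamber shows that it has non-empty interior, so the pair is maximal. On this tile
$$\lambda_1^*+\lambda_2^*-\lambda_3=(1-w)p_2 .$$
Thus the tile maps onto Waldspurger's cone $(1-w)C$.
\end{ex}

\end{document}
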